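\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\zen}{\mathrm{Z}}
\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\Sym}{\mathrm{Sym}}
\DeclareMathOperator{\av}{av}

\title{On centers of integral group rings:\\ class sums, solvability and simple groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ and $G'$ be finite groups whose integral group rings have isomorphic
centers. If $G$ is supersolvable or metabelian, it is shown that every
isomorphism between the centers is monomial, so that the two groups have the
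same character table. For arbitrary $G$, the Fitting series of $G$ and $G'$
correspond; in particular, the center of $\ZZ G$ decides whether $G$ is
solvable. If $G$ is simple, then $G'\cong G$. Along the way it is proved that
the group ring of $G$ over the algebraic integers with a prime $p$ inverted is
indecomposable if and only if $O_p(G)=1$. This solves a problem raised by Dat
and Lanard.
\end{abstract}

\section{Introduction}

Berman asked whether every automorphism of the center of the integral group ring
of a finite group is \emph{monomial}, that is, permutes the class sums up to
roots of unity (\cite[Problem~14.2]{Kou}, \cite[Problem~41]{Seh}). Bovdi settled
nilpotent groups of class at most three, as reported in \cite{Seh}, and Hertweck
\cite{Her} settled all nilpotent groups. Hertweck also widened the question to
isomorphisms $\zen(\ZZ G)\cong\zen(\ZZ G')$, which amounts to asking how much of
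the character table is stored in the center. For arbitrary groups he showed that
the order, the number of linear characters and the prime divisors of each
character degree are preserved. We are not aware of later published progress.

Here Berman's question is answered affirmatively for all metabelian groups
(Theorem~\ref{metab}), all supersolvable groups (Theorem~\ref{super}), and the
symmetric and alternating groups (Lemma~\ref{alt}). In each case we treat
isomorphisms, and nothing is assumed about the second group. We also obtain
results on arbitrary finite groups. A normalized isomorphism of centers matches
the Fitting series of $G$ with that of $G'$, so solvability is a property of the
ring $\zen(\ZZ G)$ (Theorem~\ref{fitting}). Moreover, this ring distinguishes a
finite simple group from all other finite groups (Theorem~\ref{simple}). We make
no claim of monomiality for solvable groups in general, nor for the remaining
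simple groups.

The proof in \cite{Her} starts from the central torsion units and climbs the
upper central series, so it needs a group with nontrivial center. We start
instead from the defects of blocks, which can be read off from the center of the
group ring. They locate every normal subgroup that is central in a Sylow
subgroup (Section~\ref{Sec:Gen}). For metabelian groups one can then ascend a
chief series by means of a trace identity (Section~\ref{Sec:Met}). For
supersolvable groups we descend through each Sylow section, using that two
orthogonal projections which preserve a lattice must commute
(Section~\ref{Sec:Sup}). The integrality arguments are in the spirit of
Hertweck's use of Kronecker's theorem; orthogonal decompositions of commutative
orders also appear in \cite{LeSi}. Only Sections~\ref{Sec:Fit}
and~\ref{Sec:Sim} depend on the classification of finite simple groups.

The result on the Fitting series rests on a theorem about blocks. Let
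$\overline{\ZZ}$ be the ring of all algebraic integers. The blocks of
$\overline{\ZZ}[1/p]G$ are special cases of the $\pi$-blocks studied by Robinson
\cite{Rob} and, for $\pi$-separable groups, by Slattery \cite{Sla}. Dat and
Lanard \cite{DaLa} proved that there is only one such block when $G$ is a finite
reductive group in characteristic $p$, and they asked for criteria valid for
abstract finite groups. We show that there is only one block precisely when
$O_p(G)=1$ (Theorem~\ref{block}).

For comparison, the whole ring $\ZZ G$ is known to determine $G$ when $G$ is
metabelian, supersolvable or simple; see the survey \cite{MadR}, and \cite{KLST}
for the simple case. Simple groups are even determined by their character
degrees with multiplicities (see \cite{Ton} and the references there). Those
results have the character degrees at their disposal from the outset, whereas
an isomorphism of centers does not come with them.

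\section{Generalities}\label{Sec:Gen}

Throughout, $G$ and $G'$ are finite groups, $S$ is an integral domain of
characteristic zero in which no prime divisor of $|G||G'|$ is invertible, and
$\varphi\colon\zen(SG)\to\zen(SG')$ is an isomorphism of $S$-algebras. Dashes
always refer to the second group. We take three facts from
\cite[\S\S\,2,\,3]{Her}.
\begin{enumerate}
\item[(H1)] With respect to the class sums, the matrices of $\varphi$ and
$\varphi^{-1}$ have entries in $R=\ZZ[\zeta]$, where $\zeta$ is a root of unity
of order divisible by $|G||G'|$. So we may take $S=R$.
\item[(H2)] The action of $\varphi$ on the primitive central idempotents $e_\chi$
gives a bijection $\chi\mapsto\chi'$ from $\Irr(G)$ to $\Irr(G')$ which matches
the linear characters, and $|G|=|G'|$. After composition with a monomial
automorphism, $\varphi$ is \emph{normalized}, i.e., preserves the augmentation
$\varepsilon$.
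\item[(H3)] $\varphi$ is monomial if and only if $\chi(1)=\chi'(1)$ for all
$\chi$. In that case $G$ and $G'$ have the same character table.
\end{enumerate}
We therefore assume that $S=R$ and that $\varphi$ is normalized, and we use
$\varphi$ to identify the two centers with one ring $A$. Standard facts about
blocks can be found in \cite{Nav}. For a prime $q$, we write $v_q$ for the
$q$-adic valuation, and $n_q$, $n_{q'}$ for the $q$-part and $q'$-part of an
integer $n$.

Via central characters, $\CC A$ is the algebra of complex functions on the set
$X=\Irr(G)$, which is identified with $\Irr(G')$. Complex conjugation of
functions is the map $z=\sum a_gg\mapsto z^\circ=\sum\bar a_gg^{-1}$, for either
group. Let $\tau(z)$ and $\tau'(z)$ be the coefficients of $1$ in $z$ with
respect to $G$ and $G'$. Thus $\tau(e_\chi)=\chi(1)^2/|G|$ and
$\tau'(e_\chi)=\chi'(1)^2/|G|$, and by (H3),
\[ \varphi\text{ is monomial}\iff\tau=\tau'. \]
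For $B\subseteq X$ put $e_B=\sum_{\chi\in B}e_\chi$.

Let $N$ be a normal subgroup of $G$. Write $\widehat N$ for the sum of its
elements, $e_N=\widehat N/|N|$ and $A_N=A\cap RN$. Then $\CC A_N$ is the algebra
of functions on the set $X_N$ of $G$-orbits on $\Irr(N)$. We denote an orbit by
any of its members $\theta$, and its idempotent by $f_\theta$. If $G_\theta$ is
the inertia group, then
\[ \tau(f_\theta)=m(\theta)/|N|,\qquad\text{where } m(\theta)=|G:G_\theta|\,\theta(1)^2. \]
For normal subgroups $N\le M$, restriction of characters gives a surjection
$X_M\to X_N$. For its fibre $\Theta$ over $\theta$ we have
$f_\theta=\sum_{\psi\in\Theta}f_\psi$, so that
\begin{equation}\label{fibresum}
\sum_{\psi\in\Theta}m(\psi)=|M:N|\,m(\theta).
\end{equation}
The analogous objects for $G'$ are $A'_{N'}$, $X'_{N'}$ and $m'$. We say that $N$
\emph{corresponds} to a normal subgroup $N'$ of $G'$ if $e_N=e_{N'}$. This holds
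whenever $A_N=A'_{N'}$, since $e_N$ is the primitive idempotent of $\CC A_N$ of
augmentation $1$. The next lemma is a variant of one in \cite[\S\,2]{Her}.

\begin{lem}\label{quot}
If $N$ corresponds to $N'$, then $|N|=|N'|$, and there is a normalized
isomorphism $\zen(R[G/N])\to\zen(R[G'/N'])$ which induces $\chi\mapsto\chi'$ on
$\Irr(G/N)$. Normal subgroups of the quotients correspond if and only if their
preimages do.
\end{lem}
\begin{proof}
The order of $N$ is the least positive integer $n$ with $ne_N\in A$. The natural
map $\CC G\to\CC[G/N]$ carries $|N|^{-1}(A\cap\CC Ae_N)$ isomorphically onto
$\zen(R[G/N])$, and carries $e_M$ to $e_{M/N}$ for $M\ge N$. The same applies to
$G'$.
\end{proof}

For $a\in\QQ(\zeta)$ let $\av a$ be the mean of the Galois conjugates of $a$.
The following inequality is a familiar tool in proofs of the class sum
correspondence.

\begin{lem}\label{ineq}
For $z\in A$ we have $\av\tau'(zz^\circ)\ge\av\varepsilon(z)$. If equality holds,
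then $z$ is a sum of distinct elements of $G'$.
\end{lem}
\begin{proof}
Write $z=\sum_{g\in G'}a_gg$, so that $\tau'(zz^\circ)=\sum|a_g|^2$. Let
$0\ne a\in R$ and $s=\av|a|^2$. The conjugates of $|a|^2$ are the numbers
$|a^\sigma|^2$, and their product is a positive integer. Hence $s\ge1$ and
$\av a\le\sqrt s\le s$. If $\av a=s$, then $s=1$ and $\av|a-1|^2=0$, so $a=1$.
\end{proof}

Let $\cc(\chi)$ be the ideal of $R$ generated by the values of $\chi$. If $\chi$
has height zero in its $q$-block, then $\cc(\chi)$ is prime to $q$, as one sees
by evaluating $\chi$ on a defect class.

\begin{lem}\label{defect}
Let $q$ be a prime, and let $|G|_q=q^a$.
\begin{enumerate}
\item[(a)] $\chi(1)\cc(\chi)=\chi'(1)\cc(\chi')$ for all $\chi\in X$.
\item[(b)] The $q$-blocks of $G$ and of $G'$ are the same subsets of $X$, with
the same defects. If $B$ is a $q$-block of defect $d$, then
$v_q(\tau(e_B))=v_q(\tau'(e_B))=a-d$.
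\item[(c)] If $N$ is a normal $q'$-subgroup of $G$ and $\theta\in X_N$, then
$v_q(\tau'(f_\theta))\ge v_q(m(\theta))$.
\end{enumerate}
\end{lem}
\begin{proof}
For $c\in\QQ(\zeta)$ we have $ce_\chi\in A$ if and only if
$c\chi(1)\cc(\chi)\subseteq|G|R$. This gives (a). Blocks are defined by
congruences between central characters, so they depend only on $A$. At a prime
of $R$ above $q$, the least valuation of the ideals $\chi(1)\cc(\chi)$,
$\chi\in B$, is that of $q^{a-d}$. So the defects agree by (a). The rest of (b)
is Brauer's formula $v_q\bigl(\sum_{\chi\in B}\chi(1)^2\bigr)=2a-d$.

In (c), the characters of $G$ over $\theta$ form a union of $q$-blocks, and their
degrees are divisible by $|G:G_\theta|$. Each of these blocks therefore has
$a-d\ge v_q(|G:G_\theta|)=v_q(m(\theta))$, and (b) applies.
\end{proof}

\begin{lem}\label{central}
Let $Z$ be a normal subgroup of $G$ contained in the center of a Sylow
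$p$-subgroup. Then $\tau=\tau'$ on $A_Z$, and $Z$ corresponds to a normal
subgroup of $G'$.
\end{lem}
\begin{proof}
For $\lambda\in X_Z$ we have $|Z|f_\lambda\in A$, so
$n(\lambda)=|Z|\tau'(f_\lambda)$ is a positive rational integer. The number
$m(\lambda)=|G:G_\lambda|$ is prime to $p$, so it divides $n(\lambda)$ by
Lemma~\ref{defect}(c). Since $\sum m(\lambda)=|Z|=\sum n(\lambda)$, it follows
that $m(\lambda)=n(\lambda)$ for all $\lambda$. This is the first assertion. It
gives $\tau'(\widehat Z\widehat Z^\circ)=|Z|=\varepsilon(\widehat Z)$. By
Lemma~\ref{ineq}, $\widehat Z$ is the sum of the elements of a normal subset of
$G'$, and this subset is a subgroup because $\widehat Z^2=|Z|\widehat Z$.
\end{proof}

Recall that $O_{p',p}(G)$ centralizes every chief factor of $p$-power order. So
if $G$ is solvable, of $p$-length at most $1$ for all $p$, then
Lemma~\ref{central} applies to each minimal normal subgroup of $G$. Metabelian
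and supersolvable groups are of this kind.

\section{Metabelian groups}\label{Sec:Met}

For a normal subgroup $M$ of $G$, call $\psi\in X_M$ \emph{core-free} if the
kernel of $\psi$ contains no nontrivial normal subgroup of $G$.

\begin{lem}\label{ascend}
Assume that $\chi(1)=\chi'(1)$ for all non-faithful $\chi\in\Irr(G)$. Let
$1<N<M$ be normal subgroups of $G$ such that, within each fibre of $X_M\to X_N$,
the function $m$ is constant on the core-free points. If $\tau=\tau'$ on $A_N$,
then $\tau=\tau'$ on $A_M$.
\end{lem}
\begin{proof}
Put $w(\psi)=\tau'(f_\psi)/\tau(f_\psi)$ for $\psi\in X_M$. If $\psi$ is not
core-free, then no character of $G$ over $\psi$ is faithful, so $w(\psi)=1$.
Since $\tau=\tau'$ on $A_N$, the sum of $m(\psi)(w(\psi)-1)$ over any fibre is
zero. By the assumption on $m$, so is the sum of $w(\psi)-1$. Hence
$\sum_\psi w(\psi)=|X_M|$.

Let $C$ run over the class sums of $G$ lying in $RM$, and let $|C|$ be the length
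of the class. The elements $C/|C|^{1/2}$ form an orthonormal basis of $\CC A_M$
for the form $\tau(xy^\circ)$, and so do the elements
$f_\psi/\tau(f_\psi)^{1/2}$. The sum of $uu^\circ$ over an orthonormal basis does
not depend on the basis. Applying $\tau'$ to this sum, we get
\[ \sum_C\frac{\tau'(CC^\circ)}{|C|}=\sum_\psi w(\psi)=|X_M|. \]
There are $|X_M|$ terms on the left, and each has Galois mean at least $1$ by
Lemma~\ref{ineq}. So equality holds in that lemma for every $C$, and every $C$ is
a sum of distinct elements of $G'$. In particular, $\widehat N-1$ has nonnegative
coefficients with respect to $G'$.

Now let $C$ belong to a class outside $N$. As a function on $X$, the element
$C\widehat N$ vanishes at the faithful characters. Therefore
$0\le\tau'(C)\le\tau'(C\widehat N)=\tau(C\widehat N)=0$, that is,
$\tau'(C)=0=\tau(C)$.
\end{proof}

\begin{thm}\label{metab}
If $G$ is metabelian, then every $S$-algebra isomorphism
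$\zen(SG)\to\zen(SG')$ is monomial and preserves the character degrees.
\end{thm}
\begin{proof}
We use induction on $|G|$. By Lemmas~\ref{central} and~\ref{quot}, the induction
hypothesis applies to the quotient by any minimal normal subgroup. So
$\chi(1)=\chi'(1)$ for all non-faithful $\chi$.

Choose a chief series of $G$ through $[G,G]$. If $Z$ is its first nontrivial
term, then $\tau=\tau'$ on $A_Z$ by Lemma~\ref{central}. It remains to verify the
condition on $m$ in Lemma~\ref{ascend} for each later factor $M/N$.

Suppose that $M\le[G,G]$, and let $\psi\in\Irr(M)$. Then $\psi$ is linear, and
$G_\psi$ contains the abelian group $[G,G]$, so $G_\psi$ is normal in $G$. Thus
$[M,G_\psi]$ is a normal subgroup of $G$ inside the kernel of $\psi$. If $\psi$
is core-free, it follows that $G_\psi=C_G(M)$ and $m(\psi)=|G:C_G(M)|$.

Suppose that $N\ge[G,G]$. Two irreducible characters of $M$ over the same
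character of $N$ differ by a linear character of $M/N$. The latter is
$G$-invariant, so $m$ is constant on whole fibres.
\end{proof}

\section{Supersolvable groups}\label{Sec:Sup}

In this section $G$ is supersolvable. We fix a prime $p$ and write
\[ m(\psi)=h(\psi)\nu(\psi),\qquad h(\psi)=m(\psi)_p,\quad\nu(\psi)=m(\psi)_{p'}. \]
For $\Phi\subseteq X_M$ put $\nu(\Phi)=\sum_{\psi\in\Phi}\nu(\psi)$. The
\emph{averaging operator} of a partition of $X_M$ replaces a function, on each
part, by its mean with weights $\nu$. It is the orthogonal projection onto the
functions constant on the parts, for the inner product
$\sum_\psi\nu(\psi)x(\psi)\overline{y(\psi)}$.

\begin{lem}\label{fibres}
Let $N<M$ be normal subgroups of $G$ with $|M:N|=p$, and let $\Theta$ be the
fibre of $X_M\to X_N$ over $\theta$.
\begin{enumerate}
\item[(a)] If $\Theta=\{\psi\}$, then $m(\psi)=p\,m(\theta)$. Thus
$h(\psi)=p\,h(\theta)$ and $\nu(\Theta)=\nu(\theta)$.
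\item[(b)] If $|\Theta|>1$, then $m(\psi)/m(\theta)$ is a divisor of $p-1$ for
each $\psi\in\Theta$. Thus $h(\psi)=h(\theta)$ and $\nu(\Theta)=p\,\nu(\theta)$.
\item[(c)] The averaging operator of the partition into fibres maps $A_M$ onto
$A_N$ and preserves $\tau$.
\end{enumerate}
\end{lem}
\begin{proof}
Part (a) follows from \eqref{fibresum}. In (b), the character $\theta$ has $p$
extensions to $M$, which are permuted regularly by $\Irr(M/N)$. The action of
$G_\theta$ on them normalizes this regular group, so it factors through a
subgroup of $\mathrm{AGL}_1(p)$. The orbits are the points $\psi$ of $\Theta$,
and their lengths are the numbers $m(\psi)/m(\theta)$. An intransitive subgroup
of $\mathrm{AGL}_1(p)$ has order dividing $p-1$. Together with \eqref{fibresum}
this gives (b).

Since $h$ is constant on fibres, the operator in (c) also averages with weights
$m$. So it is the orthogonal projection onto $\CC A_N$ for the form
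$\tau(xy^\circ)$, which deletes the coefficients outside $N$.
\end{proof}

Let $L\le M$ be normal subgroups of $G$ such that $M/L$ is a $p$-group. Call a
partition of $X_M$ \emph{admissible over $L$} if
\begin{enumerate}
\item[(i)] each part lies over a single point of $X_L$;
\item[(ii)] $p\,\nu(\psi)/\nu(\Phi)$ is an integer for each part $\Phi$ and each
$\psi\in\Phi$;
\item[(iii)] its averaging operator maps $A_M$ into $A_M$.
\end{enumerate}
This definition does not involve $h$. The main step is that it nevertheless
controls $h$.

\begin{lem}\label{admissible}
The function $h$ is constant on each part of an admissible partition.
\end{lem}
\begin{proof}
We use induction on $|M:L|$. If $M=L$, the parts are single points. Otherwise
choose a normal subgroup $N$ of $G$ with $L\le N<M$ and $|M:N|=p$. Let $F$ be the
averaging operator of the given partition, and $E$ that of the fibres of
$X_M\to X_N$.

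Both operators preserve $A_M$, and both have rational matrices with respect to
the $f_\psi$. So the characteristic polynomial of $EFE$ has coefficients in
$R\cap\QQ=\ZZ$. The operator $EFE$ is self-adjoint with eigenvalues in $[0,1]$,
and the product of its nonzero eigenvalues is an integer. Hence $EFE$ is
idempotent. For $D=FE-EFE$ this gives $D^*D=EFE-(EFE)^2=0$. Thus $FE=EFE$, and
taking adjoints yields $EF=FE$.

Consequently $FE$ is the averaging operator of the finest common coarsening of
the two partitions. Let $\Omega$ be a part of this coarsening, let
$\Theta\subseteq\Omega$ be a fibre, and let $\Phi\subseteq\Omega$ be a part of
the given partition. Apply $FE$ to the characteristic function of $\Theta$, and
evaluate on $\Phi$. The result is
\[ \frac{\nu(\Theta)}{\nu(\Omega)}=\frac{\nu(\Theta\cap\Phi)}{\nu(\Phi)}. \]
By (ii), the numbers $p\,\nu(\Theta)/\nu(\Omega)$, for the fibres
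$\Theta\subseteq\Omega$, are positive integers. Their sum is $p$. So either there
is only one of them, or all are prime to $p$. In both cases $\nu(\Theta)_p$ is
the same for all these fibres. Hence the fibres in $\Omega$ all fall under
case~(a) of Lemma~\ref{fibres}, or all under case~(b).

The images $\bar\Omega$ of the sets $\Omega$ partition $X_N$. By the previous
paragraph,
\[ \nu(\theta)/\nu(\bar\Omega)=\nu(\Theta)/\nu(\Omega) \]
for $\theta\in\bar\Omega$ with fibre $\Theta$. So this partition of $X_N$
satisfies (ii), and its averaging operator is the restriction of $EF$ to
$\CC A_N$, which gives (iii). Condition (i) is clear. By induction, $h$ is
constant on each $\bar\Omega$. As the fibres in $\Omega$ are of one type, $h$ is
constant on $\Omega$, and hence on $\Phi$.
\end{proof}

\begin{lem}\label{descend}
Suppose that $G'$ is supersolvable too. Let $L\le M$ and $L'\le M'$ be normal
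subgroups of $G$ and $G'$ such that $M/L$ is a $p$-group, $A_L=A'_{L'}$ and
$A_M=A'_{M'}$. If $\tau=\tau'$ on $A_L$ and $\nu=\nu'$ on $X_M=X'_{M'}$, then
$\tau=\tau'$ on $A_M$.
\end{lem}
\begin{proof}
By Lemma~\ref{quot}, $|M':L'|=|M:L|$. We use induction on this index, which we
may assume is not $1$. Choose a normal subgroup $N'$ of $G'$ with $L'\le N'<M'$
and $|M':N'|=p$. By Lemma~\ref{fibres} for $G'$, and since $\nu=\nu'$, the fibres
of $X'_{M'}\to X'_{N'}$ form a partition of $X_M$ which is admissible over $L$.
Its averaging operator $F$ maps $A_M$ onto $A'_{N'}$ and preserves $\tau'$. By
Lemma~\ref{admissible}, $F$ also averages with weights $m$. So $F$ preserves
$\tau$ and is an orthogonal projection for the form $\tau(xy^\circ)$.

Let $C$ be a class sum of $G$ in $RM$, and let $c\in R$ be the coefficient of $C$
in $x=F(C)$. Then
\[ c|C|=\tau(xx^\circ),\qquad(1-c)|C|=\tau\bigl((C-x)(C-x)^\circ\bigr). \]
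Both right-hand sides are sums of numbers $|a|^2$ with $a\in R$. Hence all
conjugates of $c$ lie in $[0,1]$, and the algebraic integer $c(1-c)$ must be
zero. Thus $F(C)=0$ or $F(C)=C$.

It follows that the ring $A'_{N'}$ is spanned by class sums of $G$. The union of
these classes is closed under multiplication, so it is a normal subgroup $N$
with $L\le N\le M$ and $A_N=A'_{N'}$. In particular $|M:N|=p$, and the maps
$X_M\to X_N$ and $X'_{M'}\to X'_{N'}$ coincide. For the fibre $\Theta$ over
$\theta$, Lemma~\ref{fibres} gives $\nu(\theta)=\nu(\Theta)_{p'}=\nu'(\theta)$.
By induction $\tau=\tau'$ on $A_N$, and so $\tau=\tau F=\tau'F=\tau'$ on $A_M$.
\end{proof}

\begin{thm}\label{super}
If $G$ is supersolvable, then every $S$-algebra isomorphism
$\zen(SG)\to\zen(SG')$ is monomial and preserves the character degrees.
\end{thm}
\begin{proof}
A normal subgroup of prime order in $G$ corresponds to one in $G'$, by
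Lemma~\ref{central}. By Lemma~\ref{quot} and induction, $G'$ is supersolvable.
Let $p_1>\dots>p_s$ be the prime divisors of $|G|$, and let $G_i$ and $G_i'$ be
the normal Hall $\{p_1,\dots,p_i\}$-subgroups of $G$ and $G'$.

Consider the idempotents $e\in\CC A_{G_i}$ such that $ne\in A$ for some integer
$n$ prime to $p_i$. All idempotents of $\CC A_{G_{i-1}}$ are among them.
Conversely, such an $e$ is a sum of $p_i$-block idempotents, so it is supported
on $p_i$-regular elements and lies in $\CC G_{i-1}$. These idempotents therefore
span $\CC A_{G_{i-1}}$. The same description holds for $G'$, so downward
induction gives $A_{G_i}=A'_{G_i'}$ for all $i$.

We now show by upward induction that $\tau=\tau'$ on $A_{G_i}$, the case $i=0$
being trivial. Put $p=p_i$, $M=G_i$ and $L=G_{i-1}$. By Lemma~\ref{descend} it is
enough to prove that $v_q(m(\psi))=v_q(m'(\psi))$ for all $\psi\in X_M$ and all
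primes $q\ne p$. If $q$ does not divide $|M|$, this follows from
Lemma~\ref{defect}(c), applied to $\varphi$ and to $\varphi^{-1}$. Otherwise
$q>p$. Let $\theta\in X_L$ lie under $\psi$. By Lemma~\ref{fibres}, applied along
chief series, $m(\psi)/m(\theta)$ and $m'(\psi)/m'(\theta)$ are products of
integers not exceeding $p$, so they are prime to $q$. Finally,
$m(\theta)=m'(\theta)$ by induction.
\end{proof}

With (H3), and since the character table determines the class multiplication
coefficients, we obtain:

\begin{cor}
Let $G$ be supersolvable or metabelian, and let $G'$ be any finite group. The
rings $\zen(\ZZ G)$ and $\zen(\ZZ G')$ are isomorphic exactly when $G$ and $G'$
have the same character table.
\end{cor}

\section{The Fitting series correspondence}\label{Sec:Fit}

Now $G$ is arbitrary again, and $p$ is a fixed prime. A \emph{$p'$-block} of $G$
is a minimal nonempty subset of $\Irr(G)$ which is a union of $q$-blocks for
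every prime $q\ne p$. A set $B\subseteq\Irr(G)$ is a union of $p'$-blocks if and
only if $e_B\in R[1/p]G$. So $G$ has a single $p'$-block if and only if
$\overline{\ZZ}[1/p]G$ has no central idempotents other than $0$ and $1$.

\begin{lem}\label{cover}
Let $N$ be a normal subgroup of $G$ with a single $p'$-block. Then each
$p'$-block of $G$ contains a character over any given $\theta\in\Irr(N)$. If
$G/N$ also has a single $p'$-block, then so has $G$.
\end{lem}
\begin{proof}
If a $q$-block of $G$ covers a $q$-block of $N$, then every character of the
latter lies under a character of the former. So the characters under a given
$p'$-block form a union of $p'$-blocks of $N$, which proves the first assertion.
In particular, each $p'$-block of $G$ meets $\Irr(G/N)$. The second assertion
follows because every $q$-block of $G/N$ lies in a $q$-block of $G$.
\end{proof}

The next lemma is close to Dade's theory of block extensions \cite{Dad}, but a
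direct proof is short.

\begin{lem}\label{classpres}
Let $M$ be a normal subgroup of $G$ with a single $p'$-block, and let $g$ lie in
the support of a central idempotent $e$ of $R[1/p]G$. Then $g$ is a $p$-element,
and it fixes every conjugacy class of $M$.
\end{lem}
\begin{proof}
For each $q\ne p$, the element $e$ is a sum of $q$-block idempotents, so $g$ is
$q$-regular. Hence $g$ is a $p$-element.

Put $U=M\langle g\rangle$, and let $e|_U$ be the part of $e$ supported on $U$.
Fix $q\ne p$. We claim that $e|_U$ is a linear combination of $q$-block
idempotents of $U$. Let $\OO$ be the completion of $R$ at a prime above $q$, and
let $\Lambda$ be the centralizer of $M$ in $\OO U$. As $U/M$ is cyclic,
irreducible characters of $U$ restrict to $M$ without multiplicities, so
$\Lambda$ is commutative. It is the endomorphism ring of the
$(\OO U,\OO M)$-bimodule $\OO U$. Thus $\OO G$ is the direct sum of the
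indecomposable $(\OO U,\OO M)$-bimodules $\OO Uix$, where $i$ runs over the
primitive idempotents of $\Lambda$ and $x$ over a right transversal of $U$. By
the Krull--Schmidt theorem, the left $\OO U$-module $e\OO G$ is a direct sum of
modules isomorphic to various $\OO Ui$. The distinct $U$-conjugates of $i$ are
orthogonal, so their sum $b$ is a central idempotent of $\OO U$, and $\OO Ub$ is
a direct sum of copies of $\OO Ui$. The character of $U$ on $e\OO G$ is therefore
a rational combination of the characters of the block algebras of $\OO U$. Its
value at $u$ is $|G|$ times the coefficient of $u^{-1}$ in $e$, and the claim
follows.

The part $z$ of $e$ supported on $gM$ is a linear combination of the twists of
$e|_U$ by the linear characters of $U/M$. Twisting permutes the blocks. So $z$,
as a function on $\Irr(U)$, is constant on $q$-blocks for all $q\ne p$, and hence
on $p'$-blocks. Since $z\ne0$, Lemma~\ref{cover} shows that each
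$\theta\in\Irr(M)$ lies under some $\chi\in\Irr(U)$ with $\chi(z)\ne0$. Such a
$\chi$ is induced from the normal subgroup $U_\theta$ and does not vanish
identically on $gM$. So $g\in U_\theta$. Thus $g$ fixes all characters of $M$,
and hence all classes.
\end{proof}

\begin{lem}\label{brauer}
Let $B$ be a $p'$-block of $G$ not containing the principal character. Let
$q\ne p$, and let $y$ be a $q$-element such that $H=C_G(y)$ has a single
$p'$-block. Then $y$ lies in no defect group of a $q$-block contained in $B$.
\end{lem}
\begin{proof}
Let $B_y$ be the union of the $q$-blocks of $H$ whose induced blocks lie in $B$.
For $q$-regular $c\in H$, the class function
$\sum_{\chi\in\Irr(G)}\chi(y^{-1})\chi$ takes at $yc$ the value of the regular
character of $H$ at $c$. Brauer's second main theorem therefore gives
\[ \frac1{|H|}\sum_{\chi\in B}\chi(y^{-1})\chi(yc)
 =\frac1{|H|}\sum_{\psi\in B_y}\psi(1)\psi(c). \]
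The left side is the coefficient of $(yc)^{-1}$ in the product of $e_B$ with the
class sum of $y^{-1}$, so it lies in $R[1/p]$. The right side is the coefficient
of $c^{-1}$ in $e_{B_y}$, an idempotent supported on $q$-regular elements. Hence
$e_{B_y}\in R[1/p]H$. By Brauer's third main theorem, $B_y$ does not contain the
principal character. So $B_y$ is empty, which is equivalent to the assertion.
\end{proof}

In what follows, the Tits group ${}^2F_4(2)'$ is counted as sporadic. We recall
that a simple group of Lie type in characteristic $r$ has exactly two
$r$-blocks, one of which consists of the Steinberg character alone
\cite[\S\,8.5]{Hum}.

\begin{lem}\label{simpleblock}
Let $G$ be a nonabelian simple group. Suppose that every proper subgroup $H$ with
$O_p(H)=1$ has a single $p'$-block. Then so has $G$.
\end{lem}
\begin{proof}
Suppose that $B$ is a $p'$-block not containing the principal character. For
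$q\ne p$ let $d_q$ be the largest defect of a $q$-block in $B$. By Brauer's
formula in Lemma~\ref{defect}(b), $|G|_p\tau(e_B)$ is a positive integer
divisible by each $|G|_q/q^{d_q}$. Therefore
\begin{equation}\label{count}
\prod_{q\ne p}|G|_q/q^{d_q}\le|G|_p\,\tau(e_B)<|G|_p.
\end{equation}
Call a prime $q\ne p$ \emph{good} if $O_p(C_G(y))=1$ for all $y$ of order $q$. By
Lemma~\ref{brauer}, $d_q=0$ for good $q$.

\emph{Lie type in characteristic $r\ne p$.} Here $B$ consists of the Steinberg
character, which then has $q$-defect zero for all $q\ne p$. So only $p$ and $r$
divide $|G|$, contrary to Burnside's theorem.

\emph{Lie type in characteristic $p$.} Write $G=O^{p'}(\mathbf G^\sigma)$, with
$\mathbf G$ simple of adjoint type and $\sigma$ a Steinberg endomorphism. If
$y\in G$ is semisimple, the connected centralizer $\mathbf C$ of $y$ in
$\mathbf G$ is reductive and contains all unipotent elements commuting with $y$
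\cite[\S\,14.1]{MaTe}. So $\mathbf C^\sigma$ and $C_G(y)$ have the same Sylow
$p$-subgroups, and two opposite ones intersect trivially. Thus all $q\ne p$ are
good. The case $y=1$ shows that $|G|\ge|G|_p^2$. This contradicts \eqref{count}.

\emph{$G=\Alt(n)$ with $n\ge9$.} The defect groups of $q$-blocks are Sylow
$q$-subgroups of natural subgroups $\Alt(qw)$; see \cite[\S\,6.2]{JaKe}. So a
nontrivial one contains a $q$-cycle if $q$ is odd, and a double transposition if
$q=2$. The centralizer of a double transposition has index $2$ in
$D_8\times\Sym(n-4)$ and has no nontrivial normal subgroup of odd order. That of
a $q$-cycle is $C_q\times\Alt(n-q)$. By Lemma~\ref{brauer}, $d_q=0$ unless
$(p,q)=(2,n-4)$ or $(3,n-3)$, and in these cases $|G|_q=q<n$. Since
$|G|_p\le2^{n-2}$, \eqref{count} gives $n!/2<n|G|_p^2\le n\,4^{n-2}$. This is
false for $n\ge9$.

\emph{Sporadic groups and $\Alt(7)$.} These are the only groups left. We use
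their orders and the centralizers of their elements of prime order, as listed in
\cite{Atlas} and \cite[\S\,5.3]{GLS}. Let $I$ be the product of the primes $r$
for which $G$ has a self-centralizing subgroup of order $r$. Then $I=11$ for
$M_{12}$, and the other values are given in brackets below.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|p{0.8\textwidth}}
$\Pi$ & $G\ [I]$\\ \hline
$\emptyset$ & $\Alt(7)\,[5{\cdot}7]$, $M_{11}\,[5{\cdot}11]$,
$M_{22}\,[5{\cdot}7{\cdot}11]$, $M_{23}\,[11{\cdot}23]$,
$J_1\,[7{\cdot}11{\cdot}19]$, $J_3\,[17{\cdot}19]$,
$J_4\,[23{\cdot}29{\cdot}31{\cdot}37{\cdot}43]$,
$O'N\,[11{\cdot}19{\cdot}31]$, $Ly\,[31{\cdot}37{\cdot}67]$\\
$\{3\}$ & $M_{24}\,[11{\cdot}23]$, $HS\,[7{\cdot}11]$, $McL\,[11]$,
$Suz\,[11{\cdot}13]$, $Co_3\,[23]$, $Fi_{22}\,[13]$, $Fi_{23}\,[17{\cdot}23]$,
$Fi_{24}'\,[17{\cdot}23{\cdot}29]$, $Th\,[19{\cdot}31]$\\
$\{3,5\}$ & $Co_1\,[23]$, $Co_2\,[11{\cdot}23]$, $Ru\,[29]$, $HN\,[19]$,
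$\mathbb B\,[31{\cdot}47]$, $\mathbb M\,[41{\cdot}59{\cdot}71]$,
${}^2F_4(2)'\,[13]$\\
$\{5\}$ & $J_2\,[7]$\\
$\{7\}$ & $He\,[17]$
\end{tabular}
\end{center}
If $p$ divides $I$, then all $q\ne p$ are good, and \eqref{count} reads
$|G|_{p'}<p$. This is impossible, since $G$ has more than $p$ Sylow
$p$-subgroups. So $p$ does not divide $I$, and the prime divisors of $I$ are
good. This already excludes $\Alt(7)$, where $|G|_p\le9$.

Let $p$ be odd. In a sporadic group, no involution centralizer has a nontrivial
normal subgroup of odd order, so $2$ is good. In every case $I|G|_2\ge|G|_p$,
contrary to \eqref{count}.

Let $p=2$ and $G\ne M_{12}$. The primes in the set $\Pi$ of the table are good,
and $I\prod_{q\in\Pi}|G|_q\ge|G|_2$, again contrary to \eqref{count}.

Finally, let $p=2$ and $G=M_{12}$. A generator of the center of a Sylow
$3$-subgroup has centralizer $3^{1+2}{:}\,2$, with trivial $O_2$. So $B$ contains
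no $3$-block of maximal defect, by Lemma~\ref{brauer}. Hence the left side of
\eqref{count}, and all degrees in $B$, are divisible by $33$. There are just two
such characters, of degrees $66$ and $99$. Thus
$|G|_2\tau(e_B)\le(66^2+99^2)/1485<10$, a contradiction.
\end{proof}

\begin{thm}\label{block}
A finite group $G$ has a single $p'$-block if and only if $O_p(G)=1$.
\end{thm}
\begin{proof}
The condition is necessary since $e_{O_p(G)}\in R[1/p]G$. For the converse, let
$G$ be a counterexample of least order, and let $e\ne0,1$ be a central idempotent
of $R[1/p]G$. A $q$-group has one $q$-block, so Lemma~\ref{simpleblock} shows
that $G$ is not simple. Let $M$ be the generalized Fitting subgroup of $G$, the
product of the Fitting subgroup $F(G)$ and the components. No composition factor
of $M$ has order $p$. By minimality and Lemma~\ref{cover}, $M$ has a single
$p'$-block.

Let $g$ lie in the support of $e$. By Lemma~\ref{classpres}, $g$ is a $p$-element
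fixing all classes of $M$. The $M$-classes in the $p'$-group $F(G)$ are its own
classes, and each contains a fixed point of $g$. So the conjugates of
$C_{F(G)}(g)$ cover $F(G)$, which forces $g$ to centralize $F(G)$. Next, $g$
normalizes each component $L$ and fixes all classes of the simple group
$L/\zen(L)$. By the theorem of Feit and Seitz \cite[Theorem~C]{FeSe}, a
class-preserving automorphism of a finite simple group is inner. As $L$ is
perfect, $g$ induces an inner automorphism on $L$ too. Altogether
$g\in MC_G(M)=M$. Thus $e$ is a central idempotent of $R[1/p]M$, a contradiction.
\end{proof}

\begin{thm}\label{fitting}
Let $G$ and $G'$ be arbitrary finite groups, and let
$\varphi\colon\zen(SG)\to\zen(SG')$ be a normalized isomorphism. Then $\varphi$
maps $\widehat{O_p(G)}$ to $\widehat{O_p(G')}$ for every prime $p$. The same
holds for each term of the ascending Fitting series and for the solvable
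radical. In particular, $G$ is solvable if and only if $G'$ is, and then the
Fitting lengths agree.
\end{thm}
\begin{proof}
By Theorem~\ref{block}, $\Irr(G/O_p(G))$ lies in one $p'$-block of $G$. So
$e_{O_p(G)}$ is the unique primitive idempotent of $A[1/p]$ of augmentation $1$.
The same is true of $e_{O_p(G')}$, so $O_p(G)$ corresponds to $O_p(G')$.
Multiplying these idempotents over all $p$ shows that $F(G)$ corresponds to
$F(G')$. The rest follows from Lemma~\ref{quot} by induction.
\end{proof}

\begin{cor}
If $G$ is solvable, then $G$ and $G'$ have the same $p$-length for every $p$. If
all these lengths are at most $1$, for instance if $G$ is metanilpotent, then
correspondence is an isomorphism between the lattices of normal subgroups.
\end{cor}
\begin{proof}
In a solvable group, $O_{p'}$ is reached by repeatedly factoring out subgroups
$O_q$ with $q\ne p$. So the upper $p$-series correspond. For the second
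assertion, apply Lemmas~\ref{central} and~\ref{quot} inductively to $\varphi$ and
to $\varphi^{-1}$, and note that $N\le M$ means $e_Ne_M=e_M$.
\end{proof}

\section{Simple groups}\label{Sec:Sim}

\begin{lem}\label{alt}
If $\cc(\chi)=R$ for all $\chi\in\Irr(G)$, then $\varphi$ is monomial. This is
the case when $G$ is a symmetric or an alternating group.
\end{lem}
\begin{proof}
By Lemma~\ref{defect}(a), each $\chi'(1)$ divides $\chi(1)$. Since the sums of
squares agree, the degrees are equal.

The character $\chi^\lambda$ of $\Sym(n)$ takes the value $\pm1$ on elements
whose cycle lengths are the diagonal hook lengths of $\lambda$
\cite[\S\,2.4]{JaKe}. So $\cc(\chi^\lambda)=R$. Let $\mu$ be the conjugate
partition. If $\lambda=\mu$, then $\chi^\lambda$ vanishes off $\Alt(n)$, and its
two constituents on $\Alt(n)$ have the same set of values. This set therefore
generates $R$.

If $\lambda\ne\mu$, the restriction to $\Alt(n)$ is irreducible and integer
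valued. Suppose that a prime $q$ divides all its values. If $q=2$, then
$\chi^\lambda$ is divisible by $q$ on the $q$-regular elements of $\Sym(n)$. If
$q$ is odd, the same holds for $\chi^\lambda+\chi^\mu$. The irreducible Brauer
characters are linearly independent modulo a prime above $q$, so in either case
all of them occur in this character with multiplicity divisible by $q$. However,
by a theorem of James \cite{Jam}, the Brauer character labelled by the
$q$-regularization of $\lambda$ occurs exactly once in $\chi^\lambda$, and the
labels of all other constituents dominate that partition. So some multiplicity
in $\chi^\lambda$ is $1$, and some multiplicity in $\chi^\lambda+\chi^\mu$ is $1$
or $2$. This is a contradiction.
\end{proof}

\begin{thm}\label{simple}
Let $G$ be a finite simple group and $G'$ any finite group. If $\zen(SG)$ and
$\zen(SG')$ are isomorphic $S$-algebras, then $G\cong G'$.
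\end{thm}
\begin{proof}
Since $|G|=|G'|$, we may assume that $G$ is nonabelian. Then $G'$ is perfect by
(H2). We first show that $G'$ is simple. For alternating $G$ this follows from
Lemma~\ref{alt} and (H3).

Let $G$ be of Lie type in characteristic $r$, with Steinberg character $\chi$. By
Lemma~\ref{defect}, $\chi'(1)$ is a power of $r$, and $G'$ has exactly two
$r$-blocks, one of which is $\{\chi'\}$. Let $N'\ne1$ be normal in $G'$, and let
$\theta\in\Irr(N')$ lie under $\chi'$. Then $\theta$ has $r$-defect zero, so the
characters over $\theta$ form a union of $r$-blocks. This union is not all of
$\Irr(G')$, so it is $\{\chi'\}$. By \eqref{fibresum}, $|G':N'|$ divides
$\chi'(1)^2$. As $G'$ is perfect, $N'=G'$.

Let $G$ be sporadic. It has a self-centralizing Sylow subgroup of prime order
$r$, and hence just one $r$-block of positive defect. By Lemma~\ref{defect}(b),
$G'$ also has just one such block. Let $Q$ be a Sylow $r$-subgroup of $G'$. By
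Brauer's first main theorem $N_{G'}(Q)$ has only one $r$-block, and so no
nontrivial normal $r'$-subgroup. Therefore $C_{G'}(Q)=Q$, and $N_{G'}(Q)$ is
solvable. Let $N'\ne1$ be normal in $G'$. If $r$ did not divide $|N'|$, then $Q$
would act on $N'$ without fixed points, and $N'$ would be nilpotent by Thompson's
theorem. But $F(G')=1$ by Theorem~\ref{fitting}. So $Q\le N'$, and the Frattini
argument shows that $G'/N'$ is solvable. Hence $N'=G'$.

Thus $G$ and $G'$ are simple groups of the same order. By
\cite[Theorem~5.1]{KLST} they are isomorphic, unless they are $\Alt(8)$ and
$\mathrm{PSL}_3(4)$, or $\mathrm{PSp}_{2n}(q)$ and $\Omega_{2n+1}(q)$ with
$n\ge3$ and $q$ an odd prime power. The first pair is excluded by the class
numbers, $14$ and $10$.

For the second pair we may assume that $G=\mathrm{PSp}_{2n}(q)$. Let $\chi$ be a
Weil character of $\mathrm{Sp}_{2n}(q)$ whose degree is the odd one of the
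numbers $(q^n\pm1)/2$. It is a character of $G$. Its restriction to
$\mathrm{SL}_2(q^n)$ is a Weil character of that group (see \cite{Ger}), and so
takes a value $\pm1$. Lemma~\ref{defect}(a) gives $1<\chi'(1)\le(q^n+1)/2$. But
by \cite{LaSe}, a nontrivial irreducible character of $\Omega_{2n+1}(q)$ has
degree at least $q^{n-1}(q^{n-1}-1)$, or at least $27$ when $(n,q)=(3,3)$. This
contradiction completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Atlas} J.~H. Conway, R.~T. Curtis, S.~P. Norton, R.~A. Parker and
R.~A. Wilson, \emph{Atlas of finite groups}, Clarendon Press, Oxford, 1985.

\bibitem{Dad} E.~C. Dade, \emph{Block extensions}, Illinois J. Math. \textbf{17}
(1973), 198--272.

\bibitem{DaLa} J.-F. Dat and T. Lanard, \emph{Depth zero representations over
$\overline{\ZZ}[\frac1p]$}, arXiv:2202.03982.

\bibitem{FeSe} W. Feit and G.~M. Seitz, \emph{On finite rational groups and
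related topics}, Illinois J. Math. \textbf{33} (1989), 103--131.

\bibitem{Ger} P. G\'erardin, \emph{Weil representations associated to finite
fields}, J. Algebra \textbf{46} (1977), 54--101.

\bibitem{GLS} D. Gorenstein, R. Lyons and R. Solomon, \emph{The classification of
the finite simple groups, Number~3}, Amer. Math. Soc., Providence, RI, 1998.

\bibitem{Her} M. Hertweck, \emph{On isomorphisms between centers of integral
group rings of finite groups}, Proc. Amer. Math. Soc. \textbf{136} (2008),
1539--1547; arXiv:math/0612436.

\bibitem{Hum} J.~E. Humphreys, \emph{Modular representations of finite groups of
Lie type}, Cambridge Univ. Press, 2006.

\bibitem{Jam} G.~D. James, \emph{On the decomposition matrices of the symmetric
groups II}, J. Algebra \textbf{43} (1976), 45--54.

\bibitem{JaKe} G. James and A. Kerber, \emph{The representation theory of the
symmetric group}, Addison-Wesley, Reading, MA, 1981.

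\bibitem{Kou} E.~I. Khukhro and V.~D. Mazurov (eds.), \emph{Unsolved problems in
group theory. The Kourovka Notebook}, arXiv:1401.0300.

\bibitem{KLST} W. Kimmerle, R. Lyons, R. Sandling and D.~N. Teague,
\emph{Composition factors from the group ring and Artin's theorem on orders of
simple groups}, Proc. London Math. Soc. (3) \textbf{60} (1990), 89--122.

\bibitem{LaSe} V. Landazuri and G.~M. Seitz, \emph{On the minimal degrees of
projective representations of the finite Chevalley groups}, J. Algebra
\textbf{32} (1974), 418--443.

\bibitem{LeSi} H.~W. Lenstra, Jr. and A. Silverberg, \emph{Universal gradings of
orders}, Arch. Math. (Basel) \textbf{111} (2018), 579--597.

\bibitem{MaTe} G. Malle and D. Testerman, \emph{Linear algebraic groups and
finite groups of Lie type}, Cambridge Univ. Press, 2011.

\bibitem{MadR} L. Margolis and \'A. del R\'{\i}o, \emph{Finite subgroups of group
rings: a survey}, arXiv:1809.00718.

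\bibitem{Nav} G. Navarro, \emph{Characters and blocks of finite groups},
Cambridge Univ. Press, 1998.

\bibitem{Rob} G.~R. Robinson, \emph{Group algebras over semi-local rings},
J. Algebra \textbf{117} (1988), 409--418.

\bibitem{Seh} S.~K. Sehgal, \emph{Units in integral group rings}, Longman,
Harlow, 1993.

\bibitem{Sla} M.~C. Slattery, \emph{Pi-blocks of pi-separable groups I},
J. Algebra \textbf{102} (1986), 60--77.

\bibitem{Ton} H.~P. Tong-Viet, \emph{Simple classical groups of Lie type are
determined by their character degrees}, J. Algebra \textbf{357} (2012), 61--68.

\end{thebibliography}

\end{document}
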